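\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ms}{\mu_\star}
\newcommand{\rs}{\rho_\star}
\newcommand{\Cs}{C_\star}
\newcommand{\As}{A_\star}
\numberwithin{equation}{section}

\begin{document}

\title{A phase plane approach to the long time behavior\\ of random neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mean field theory of Sompolinsky, Crisanti and Sommers describes a large random neural network by a nonlinear and non Markov Gaussian process. Its predictions rest on the assumption that this process becomes stationary and selects the solution with decaying correlations. We prove this assumption for networks with odd power law activations of exponent in $[1/3,1[$ and for a class of normalized $\tanh$ networks, at every coupling strength and for every initial variance. We also prove it for the error function network with additive noise, on both sides of an explicit arc of the critical curve predicted by Schuecker, Goedeke and Helias, and we show that the mean field Lyapunov exponent changes sign exactly on this arc. The proofs are non perturbative. They are based on a comparison principle for the two-time covariance equations, which also applies to fully asymmetric spherical $p$-spin models at all temperatures.
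\end{abstract}

\section{Introduction}

\subsection{Description of the models}

Throughout the article $Z$ is a standard Gaussian random variable, and $M$ is a finite positive constant whose value may change from line to line. All Gaussian processes are centered and have continuous covariances.

Let $\phi$ be an odd activation function, $g>0$ a coupling strength and $D\geq 0$ a noise level. The network introduced in~\cite{scs}, and with noise in~\cite{sgh}, is the system
$$
dx^i_t=\Big(-x^i_t+g\sum_{1\leq j\leq n}J_{i,j}\,\phi(x^j_t)\Big)dt+\sqrt{2D}\,dW^i_t\qquad 1\leq i\leq n.
$$
The weights $J_{i,j}$ and the initial states $x^i_0$ are independent centered Gaussian variables with variances $1/n$ and $q_0>0$, and the $W^i$ are independent Brownian motions. The mean field model of this network is the Gaussian process defined by
\begin{equation}\label{dmft}
dx_t=(-x_t+g\,\eta_t)\,dt+\sqrt{2D}\,dW_t\quad\mbox{with}\quad \EE(\eta_t\eta_s)=\EE\left(\phi(x_t)\phi(x_s)\right).
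\end{equation}
Here $\eta$ is Gaussian, and $x_0$, $\eta$ and the Brownian motion $W$ are independent. We set
$$
Q(t,s):=\EE(x_tx_s)\quad\mbox{and}\quad q_t:=Q(t,t).
$$

We also consider \emph{homogeneous networks} of degree $a\in[0,1[$. They are defined by taking $D=0$ and by making in (\ref{dmft}), and in the formulae below, the substitution
\begin{equation}\label{homog}
\phi(x)\ \longrightarrow\ q_t^{a/2}\,\phi\left(x/\sqrt{q_t}\right).
\end{equation}
For the power law $\phi(x)=\mbox{sign}(x)|x|^a$ the substitution has no effect, so this is the original model. The case $a=0$ is a network whose state is divided by its root mean square before the activation is applied.

The theory developed in~\cite{scs,sgh} assumes that
\begin{equation}\label{relax}
\lim_{t\to\infty}\ \sup_{\tau\geq 0}\,\left|Q(t+\tau,t)-Q_\star(\tau)\right|=0,
\end{equation}
where $Q_\star$ is the decreasing solution of
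\begin{equation}\label{profile}
Q_\star''=Q_\star-g^2\,\EE(\phi(u)\phi(v))\quad\mbox{with}\quad Q_\star(0)=q,\quad Q_\star'(0+)=-D,\quad Q_\star(\infty)=0.
\end{equation}
In this equation $(u,v)$ is a Gaussian pair with variances $q$ and covariance $Q_\star(\tau)$. If $\Phi$ is a primitive of $\phi$, conservation of energy shows that the limiting variance $q$ satisfies
\begin{equation}\label{energy}
q^2=D^2+2g^2\,\Var\Phi(\sqrt q\,Z).
\end{equation}

The sensitivity of the network to an independent perturbation of its initial state is described by the mean field variational equation
$$
\chi(t,s)=e^{-t-s}+g^2\int_0^t\!\!\int_0^s e^{-(t-u)-(s-v)}\,\EE\left(\phi'(x_u)\phi'(x_v)\right)\chi(u,v)\,dv\,du.
$$
The mean field Lyapunov exponent is $\lambda:=\lim_{t\to\infty}(2t)^{-1}\log\chi(t,t)$, when this limit exists. The network is said to be chaotic when $\lambda>0$.

Finally, we call a \emph{mixture} any nonlinear series $\xi(c)=\sum_{k\geq1}\xi_kc^k$ with $\xi_k\geq0$ and $\xi(1)<\infty$, and we set $\Xi(c):=\int_0^c\xi$. The mean field equation of the fully asymmetric spherical model with mixture $\xi$ and temperature $T\geq0$ is
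\begin{equation}\label{sph}
dX_t=(-\mu_tX_t+\eta_t)\,dt+\sqrt{2T}\,dW_t\quad\mbox{with}\quad \EE(\eta_t\eta_s)=\xi\left(\EE(X_tX_s)\right).
\end{equation}
The continuous multiplier $\mu_t$ is fixed by the constraint $\EE(X_t^2)=1$. The $p$-spin model corresponds to $\xi(c)=c^{p-1}$, see~\cite{cs87,cklp}.

\subsection{Statement of the main results and article organisation}

The large $n$ limit of asymmetric random networks on bounded time intervals has been studied since the work of Ben Arous and Guionnet~\cite{bag}. We refer to~\cite{ct,fmt}, and to the recent survey~\cite{touboul}. These results give no information on the limit $t\to\infty$. In discrete time, the setting of~\cite{ms}, the variance obeys a closed scalar recursion. In continuous time there is no such closure, and $q_t$ depends on the whole past of the covariance. Linear models can be solved by spectral methods~\cite{cs87,mv}. They show that stationarity is not automatic: the linear spherical model at zero temperature never becomes time translation invariant~\cite{zero}.

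For nonlinear models, the stationary solutions and their fluctuations are analyzed in the physics literature~\cite{scs,cs18,sgh}. Without noise these solutions form a continuum, which contains constant and periodic covariances as well as $Q_\star$. Property (\ref{relax}) therefore asserts both convergence and selection. It is the starting point of the calculation of Lyapunov exponents~\cite{scs,sgh,clark}. In the recent study~\cite{mrt} of sublinear activations, stationarity is checked numerically and then assumed. We know of no published proof of (\ref{relax}) in a chaotic regime. The purpose of this article is to give one.

Our first result concerns noiseless networks.

\begin{theo}\label{theo-hom}
Consider one of the following homogeneous networks.
\begin{enumerate}
\item The model (\ref{dmft}) with $D=0$ and $\phi(x)=\mbox{\rm sign}(x)|x|^a$, where $1/3\leq a<1$.
\item The model (\ref{homog}) with $0\leq a<1$ and $\phi(x)=\tanh(\beta x)$, where $0<\beta\leq2$.
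\end{enumerate}
For every $g>0$ and every $q_0>0$, any solution satisfies (\ref{relax}) with
$$
q=\left(2g^2\,\Var\Phi(Z)\right)^{1/(1-a)}.
$$
In addition, $\lambda$ exists and is positive in the second case, and in the first case when $a>1/2$.
\end{theo}

The theorem holds for every odd activation whose Hermite coefficients satisfy the inequalities (\ref{hermite}) below.

Our second result concerns the original network with a bounded sigmoid and additive noise. Schuecker, Goedeke and Helias~\cite{sgh} predicted that the transition to chaos takes place on the curve
\begin{equation}\label{curve}
g^2\,\EE\left(\phi(\sqrt q\,Z)^2\right)=q.
\end{equation}
We take the error function $\phi(x)=\int_0^xe^{-y^2/2}dy$, for which $\EE(\phi(\sqrt qZ)^2)=\arcsin(q/(1+q))$.

\begin{theo}\label{theo-erf}
Let $\phi$ be the error function. Assume that $g,D,q>0$ satisfy (\ref{energy}) and
\begin{equation}\label{region}
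q\leq2,\qquad 10\,(1+q)\leq 11\,g^2,\qquad g^2\arcsin\frac{q}{1+q}\leq q+\frac{D^2}{2}.
\end{equation}
Then (\ref{relax}) holds for every $q_0\in\,]0,q]$. In addition, $\lambda$ exists and has the sign of
$$
g^2\arcsin\frac{q}{1+q}-q.
$$
The region (\ref{region}) contains a neighborhood, in the $(g,D)$ plane, of the arc $0<q<2$ of the curve (\ref{curve}).
\end{theo}

This arc joins the noiseless critical point $(g,D)=(1,0)$ to $(g,D)\simeq(1.66,0.43)$.

For spherical models, theorem~\ref{theo-sph} gives convergence under two explicit inequalities on $\xi$ and $T$. They hold for the $p$-spin model for all $p\geq3$ and $T\geq0$. When $T=0$ and $\xi$ is a monomial, the covariance equation is a time change of a one dimensional semilinear wave equation, whose blow-up was analyzed by Caffarelli and Friedman~\cite{cf}. This reduction needs a single power, so it is not available for the networks in theorems~\ref{theo-hom} and~\ref{theo-erf}.

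These results do not settle (\ref{relax}) in full generality. Our argument does not cover the noiseless $\tanh$ network without normalization, nor the whole curve (\ref{curve}). All the statements concern the mean field equations, that is, the regime where $n\to\infty$ before $t\to\infty$.

The proofs compare the time dependent and the stationary solutions in the plane whose coordinates are the correlations $\EE(X_tX_s)$ and $\EE(\eta_tX_s)$. Comparison in a phase plane is classical for parabolic fronts~\cite{kpp,fm}. The covariance equations considered here are hyperbolic and nonlocal, so the parabolic maximum principle is not available. It is replaced by the gradient estimate of proposition~\ref{prop-key}, which we derive from a first variational equation. This estimate keeps the damping below its stationary value, and this one-sided bound is enough to force convergence.

Section~\ref{sec-comp} presents the comparison principle. Section~\ref{sec-sph} treats spherical models and proves theorem~\ref{theo-hom}. Section~\ref{sec-erf} proves theorem~\ref{theo-erf}. The computation of the Lyapunov exponent and some elementary estimates are given in the appendix.

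\section{A comparison principle}\label{sec-comp}

\subsection{Stationary profiles}

We fix a mixture $\xi$, a variance $\rs\in\,]0,1]$ and a temperature $T_\star\geq0$, and we define $\ms>0$ by
$$
\ms^2\rs^2=T_\star^2+2\,\Xi(\rs).
$$
For $c\in\,]0,\rs]$ we set
$$
\gamma(c):=\frac{2\,\Xi(c)}{c^2},\qquad K(c):=\frac{\xi(c)}{c}-\gamma(c)=\frac{c\,\gamma'(c)}{2},\qquad \nu(c):=\frac{c\,\xi'(c)}{\xi(c)},
$$
$$
U(c):=\sqrt{\ms^2-\gamma(c)},\qquad \Aa(c):=c\,(\ms-U(c)).
$$
Since $\xi$ is nonlinear, $K$ is positive. Thus $U$ is strictly decreasing, with $c\,UU'=-K$ and $U(\rs)=T_\star/\rs$, and $\Aa$ is strictly increasing. The numbers $\nu(c)$ and $c\,\nu'(c)$ are the mean and the variance of $k$ under the weights $\xi_kc^k/\xi(c)$. Hence $\nu\geq1$ and $\nu'\geq0$. The value $\nu(1)=\infty$ is allowed.

The stationary profile $\Cs$ is defined by $\tau=\int_{\Cs(\tau)}^{\rs}dc/(c\,U(c))$, and we set $\As:=\Aa(\Cs)$. Both functions decrease exponentially fast to $0$, and they satisfy
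\begin{equation}\label{stat}
\Cs'=-\Cs\,U(\Cs)=\As-\ms\Cs,\qquad \Cs''=\ms^2\Cs-\xi(\Cs),\qquad \As'=-\Pi,
\end{equation}
with the positive function
\begin{equation}\label{Pi}
\Pi:=\xi(\Cs)-\ms\As=\Cs\,\left[K+U(\ms-U)\right](\Cs).
\end{equation}
For a function $F$ on $]0,\rs[$ and $\tau>0$ we write
\begin{equation}\label{bracket}
\langle F\rangle(\tau):=\int_\tau^\infty e^{-\ms(v-\tau)}\,(\xi F)(\Cs(v))\,dv
\quad\Longrightarrow\quad \langle F\rangle'=\ms\langle F\rangle-(\xi F)(\Cs).
\end{equation}
By (\ref{stat}) we have $\As=\langle1\rangle$ and $\Pi=\langle\nu U\rangle$. We also set $I:=\langle\nu\rangle$. The monotonicity of $\nu$ and $U$ gives
\begin{equation}\label{mono}
\As\leq I\leq\nu(\Cs)\,\As\quad\mbox{and}\quad U(\Cs)\,I\leq\Pi.
\end{equation}

We shall use the following two conditions.

\medskip
{\em $(H_1)$ : For any $c\in\,]0,\rs[$ we have $(\nu(c)-1)\,U(c)\,(\ms-U(c))\leq K(c)$.}

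\medskip
{\em $(H_2)$ : For any $c\in\,]0,\rs[$ we have $(1-c)\,c\,\nu'(c)\leq\nu(c)$.}

\medskip
\noindent By (\ref{Pi}) we have
\begin{equation}\label{H1bis}
(H_1)\quad\Longleftrightarrow\quad(\nu U)(\Cs)\leq\Pi/\As.
\end{equation}
This means that $\As$ is log-concave. Since $\Pi/\As=\langle\nu U\rangle/\langle1\rangle$, condition $(H_1)$ holds as soon as $\nu U$ is a nonincreasing function of $c$. Also observe that $\Pi/\As=[U+(\ms+U)K/\gamma](\Cs)$ is bounded. Therefore
\begin{equation}\label{bounded}
(H_1)\quad\Longrightarrow\quad\nu U\leq M.
\end{equation}

\subsection{Some variational equations}

After a change of scale and time, all our models take the form
\begin{equation}\label{flow}
dX_t=(-\mu_tX_t+\eta_t)\,dt+\sqrt{2T_t}\,dW_t\quad\mbox{with}\quad\EE(\eta_t\eta_s)=\xi(C(t,s)).
\end{equation}
Here $\mu_t$ and $T_t\geq0$ are continuous and deterministic, and $X_0$, $\eta$, $W$ are independent. We have set $C(t,s):=\EE(X_tX_s)$, and we assume that $\rho_t:=C(t,t)\in\,]0,1]$. For $s\leq t$ we let
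$$
R(t,s):=e^{-\int_s^t\mu_u du}\quad\mbox{and}\quad A(t,s):=\EE(\eta_tX_s)=\int_0^sR(s,u)\,\xi(C(t,u))\,du.
$$
On the domain $0\leq s\leq t$ we have
\begin{equation}\label{CA}
\partial_tC=A-\mu_tC,\qquad\partial_sA=\xi(C)-\mu_sA,\qquad \rho_t'=2\left(A(t,t)+T_t-\mu_t\rho_t\right).
\end{equation}
In particular
\begin{equation}\label{duhamel}
C(t,s)=R(t,s)\,\rho_s+\int_s^tR(t,u)\,A(u,s)\,du.
\end{equation}
As long as $C$ is nonnegative, so is $A$, and the r.h.s. of (\ref{duhamel}) is positive. Thus $C>0$ everywhere, and $A(t,s)>0$ when $s>0$.

The spherical model (\ref{sph}) is the case $\rho_t=\rs=1$ and $T_t=T_\star=T$. In this case (\ref{CA}) gives
\begin{equation}\label{mult}
\mu_t=T+A(t,t).
\end{equation}

\begin{lem}\label{lem-reg}
Assume either that $\rho_t<1$ for all $t$, or that the model is spherical and satisfies $(H_1)$. Then $C(t,s)<1$ for $s<t$, and $A$ is of class $C^1$ on $\{0\leq s\leq t\}$. For $s<t$, the function $P:=-\partial_tA$ satisfies the variational equation
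\begin{equation}\label{P}
\partial_sP+\mu_sP=\xi(C)\,\nu(C)\,(\mu_t-A/C)\quad\mbox{with}\quad P(t,0)=0.
\end{equation}
\end{lem}

\begin{proof}
In the spherical case, $C(t,s)=1$ implies $X_t=X_s$, and hence $R(t,0)=C(t,0)=C(s,0)=R(s,0)$. Since $\mu_u>0$ for $u>0$, this forces $s=t$. In both cases $\partial_t\,\xi(C)=\xi'(C)\,\partial_tC$ is therefore continuous on $\{s<t\}$. By dominated convergence, it is enough to check that it is bounded on bounded sets.

This is clear unless the model is spherical and $\xi'(1)=\infty$. In that case (\ref{bounded}) forces $T=0$. Since $U(c)^2\geq(1-c)/M$, it also gives $\xi'(c)\leq M/\sqrt{1-c}$. When $T=0$ the process $X$ is locally Lipschitz in $L^2$, and $\sqrt{2(1-C(t,s))}$ is the $L^2$ distance between $X_t$ and $X_s$. It follows that $|\partial_tC|\leq M\sqrt{1-C}$ on bounded sets, which proves the claim.
\end{proof}

In the rest of this section we assume $(H_1)$, $(H_2)$, and that we are in one of the two cases of lemma~\ref{lem-reg}.

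\subsection{A gradient estimate}

Let $\Gamma$ be the inverse of $\Aa:[0,\rs]\to[0,\Aa(\rs)]$, extended by the constant $\rs$ to the right of $\Aa(\rs)$. We measure the position of $(C,A)$ relative to the stationary curve by
$$
h(t,s):=C(t,s)-\Gamma(A(t,s)),\quad\mbox{and we set}\quad\Delta_t:=\ms-\mu_t.
$$
A time $t$ is called \emph{admissible} if $A(t,t)\leq\mu_t$ and if, for every $s\in[0,t]$,
$$
h(t,s)>0,\qquad\mu_s\leq\ms\quad\mbox{and}\quad\rho_s\leq\rs.
$$
At such a time we have $\Gamma(A)<C\leq\rs$. For $0<s\leq t$ there is then a unique $\sigma=\sigma(t,s)\in\,]0,\infty[$ such that
$$
A(t,s)=\As(\sigma),\quad\mbox{and we set}\quad y:=\Cs(\sigma)=C(t,s)-h(t,s).
$$

\begin{prop}\label{prop-key}
For any admissible time $t$ and any $0<s\leq t$ we have
\begin{equation}\label{key}
P(t,s)\geq\Pi(\sigma)-\Delta_t\,I(\sigma).
\end{equation}
In addition, we have
\begin{equation}\label{key2}
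\partial_th(t,s)\geq-\ms\,h(t,s)\quad\mbox{and}\quad A(t,s)\leq\As(t-s).
\end{equation}
\end{prop}

\begin{proof}
We fix $t$. Since $C>y$ and $\mu_s\leq\ms$, we have
$$
\partial_sA=\xi(C)-\mu_sA\geq\xi(y)-\ms A=\Pi(\sigma)>0.
$$
This shows that $A(t,s)\leq A(t,t)\leq\mu_t$. It also shows that $\partial_s\sigma=-\partial_sA/\Pi(\sigma)\leq-1$. Hence $\sigma\geq t-s$, which is the second estimate in (\ref{key2}).

Consider the following functions of $\tau>0$:
$$
\varrho:=\nu(\Cs)\left(U(\Cs)-\Delta_t\right)\quad\mbox{and}\quad E:=\frac{\Pi-\Delta_tI}{\As}.
$$
By (\ref{bracket}), (\ref{mono}) and (\ref{H1bis}) we have
\begin{equation}\label{E}
E'=\frac{\xi(\Cs)}{\As}\,(E-\varrho)\quad\mbox{and}\quad
E-\varrho=\Big(\frac{\Pi}{\As}-(\nu U)(\Cs)\Big)+\Delta_t\Big(\nu(\Cs)-\frac{I}{\As}\Big)\geq0.
\end{equation}

Next fix $0<s<t$ and let $\ell(c):=\nu(c)(\mu_t-A/c)$, with $A=A(t,s)$. Using $\mu_t\geq A$ and $(H_2)$, for $c\in\,]0,\rs[$ we find that
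$$
c\,\ell'(c)=c\,\nu'(c)\Big(\mu_t-\frac Ac\Big)+\nu(c)\,\frac Ac\geq\frac Ac\,\big(\nu(c)-(1-c)\,c\,\nu'(c)\big)\geq0.
$$
Since $A/y=\ms-U(y)$, this gives
\begin{equation}\label{ell}
\ell(C)\geq\ell(y)=\varrho(\sigma).
\end{equation}

Now let $B(s):=P(t,s)-A(t,s)\,E(\sigma(t,s))$. Combining (\ref{CA}), (\ref{P}) and (\ref{E}), and evaluating $E$, $\varrho$ and $\Pi$ at $\sigma$, we obtain
\begin{align*}
B'+\mu_sB&=\xi(C)\,(\ell(C)-E)+\xi(y)\,(E-\varrho)\,\frac{\xi(C)-\mu_sA}{\Pi}\\
&=\xi(C)\,(\ell(C)-\varrho)+(E-\varrho)\,\frac{A}{\Pi}\,\big(\ms\,\xi(C)-\mu_s\,\xi(y)\big).
\end{align*}
The second line uses $\Pi=\xi(y)-\ms A$. Both of its terms are nonnegative, by (\ref{E}) and (\ref{ell}). When $s\to0$ we have $P\to0$ and $\sigma\to\infty$, so that $B(s)\to0$. We conclude that $B\geq0$ on $]0,t]$, which is (\ref{key}).

Finally, $\partial_t\sigma=P/\Pi(\sigma)$ and $A=\ms y-yU(y)$. Therefore
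$$
\partial_th=A-\mu_tC+yU(y)\,\frac{P}{\Pi}=-\ms h+\Delta_tC+yU(y)\,\frac{P-\Pi}{\Pi}
\geq-\ms h+\Delta_t\Big(C-y\,\frac{U(y)\,I}{\Pi}\Big).
$$
By (\ref{mono}) the last bracket is at least $C-y>0$. This gives the first estimate in (\ref{key2}).
\end{proof}

Note that $h(t,0)=R(t,0)\rho_0$. Thus, if all the times in $[0,t_0[$ are admissible, then
\begin{equation}\label{transport}
h(t,s)\geq e^{-\ms(t-s)}\,h(s,s)\quad\mbox{for any}\quad0\leq s\leq t\leq t_0.
\end{equation}
In other words, the positivity of $h$ can only be lost on the diagonal.

\subsection{Some asymptotic estimates}

The next proposition turns the one-sided bound $\mu_t\leq\ms$ into convergence.

\begin{prop}\label{prop-cv}
Assume that every time is admissible, and let $\underline\rho:=\liminf_{t\to\infty}\rho_t$. Then
\begin{equation}\label{liminf}
\liminf_{t\to\infty}A(t,t)\geq\Aa(\underline\rho).
\end{equation}
If in addition $\rho_t\to\rs$ and $\mu_t\to\ms$, then
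\begin{equation}\label{unif}
\lim_{t\to\infty}\ \sup_{\tau\geq0}|C(t+\tau,t)-\Cs(\tau)|=0.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\underline\rho>0$, so that $\underline\rho=\Cs(\tau_0)$ for some $\tau_0\geq0$. Consider the order preserving map
$$
\mathcal T(u)(\tau):=e^{-\ms\tau}\underline\rho+\int_0^\tau e^{-\ms(\tau-v)}\int_0^\infty e^{-\ms w}\,\xi(u(v+w))\,dw\,dv.
$$
By (\ref{stat}), the function $\Cs(\tau_0+\cdot)$ is a fixed point of $\mathcal T$. Let $c(\tau):=\liminf_{t\to\infty}C(t+\tau,t)$. Since $R(t,s)\geq e^{-\ms(t-s)}$, formula (\ref{duhamel}) and Fatou's lemma give $c\geq\mathcal T(c)$. The iterates $\mathcal T^k(0)$ therefore increase to a positive fixed point $u$, which lies below both $c$ and $\Cs(\tau_0+\cdot)$.

Differentiating the fixed point equation, we find that $u''=\ms^2u-\xi(u)$, and that $u$ and $u'$ vanish at infinity. Hence $|u'|=u\,U(u)$. For $\tau>0$ we have $0<u<\rs$, so $u'$ does not vanish and must be negative. Since $u(0)=\underline\rho$, we conclude that $u=\Cs(\tau_0+\cdot)$. Thus $c\geq\Cs(\tau_0+\cdot)$. A second application of Fatou's lemma gives $\liminf A(t,t)\geq\As(\tau_0)$, which is (\ref{liminf}).

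Now assume that $\rho_t\to\rs$ and $\mu_t\to\ms$, so that $c\geq\Cs$. The functions $\tau\mapsto C(t+\tau,t)$ are positive and uniformly Lipschitz, and $\Cs$ vanishes at infinity. This gives the lower half of (\ref{unif}). For the upper half, let $0<\delta<\ms$. By (\ref{duhamel}) and (\ref{key2}), for $t$ large enough and all $\tau\geq0$ we have
$$
C(t+\tau,t)\leq e^{-(\ms-\delta)\tau}\rs+\int_0^\tau e^{-(\ms-\delta)(\tau-v)}\As(v)\,dv.
$$
As $\delta\to0$, the r.h.s. converges to $\Cs(\tau)$ uniformly in $\tau$.
\end{proof}

We end this section with the growth rate of the variational equation
$$
Y(t,s)=1+\int_0^t\!\!\int_0^s\xi'(C(u,v))\,Y(u,v)\,dv\,du.
$$
Assume that $\xi'(\rs)<\infty$ and set $V(\tau):=\xi'(\Cs(|\tau|))$. The function $V-\xi_1$ is positive and decays exponentially. Consequently the top of the spectrum of $d^2/d\tau^2+V$ on $L^2(\RR)$ is an eigenvalue $\Lambda>\xi_1$, with an even and positive eigenfunction $\psi$.

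\begin{prop}\label{prop-lyap}
Assume that $\xi'(\rs)<\infty$, that $\rho_t\leq\rs$ for all $t$, and that (\ref{unif}) holds. Then
$$
\lim_{t\to\infty}\frac{1}{2t}\log Y(t,t)=\sqrt\Lambda,
$$
and $\sqrt\Lambda-\ms$ has the sign of $\xi(\rs)-\ms^2\rs$.
\end{prop}

In the stationary regime, this spectral problem is due to~\cite{scs} and the sign criterion to~\cite{sgh}. The proof for the time dependent solution is given in the appendix.

\section{Spherical models and homogeneous networks}\label{sec-sph}

\subsection{Convergence of the spherical model}

In this section $\rs=1$ and $T_\star=T$, so that $\ms^2=T^2+2\,\Xi(1)$.

\begin{theo}\label{theo-sph}
Assume $(H_1)$ and $(H_2)$. Then any solution of (\ref{sph}) satisfies
$$
\mu_t<\ms\quad\mbox{for all }t\geq0,\qquad\lim_{t\to\infty}\mu_t=\ms,
$$
as well as the uniform convergence (\ref{unif}).
\end{theo}

\begin{proof}
By (\ref{mult}) we have $A(t,t)\leq\mu_t$ and $\Delta_t=\Aa(1)-A(t,t)$. Thus $h(t,t)>0$ if and only if $\Delta_t>0$. Let $t_0$ be the first time at which $\min_{s\leq t}h(t,s)$ vanishes. Since $h(0,0)=1$ we have $t_0>0$, and all the times in $[0,t_0[$ are admissible.

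Suppose that $t_0<\infty$. By (\ref{transport}) we must have $h(t_0,t_0)=0$. Hence $\Delta_t$ and $\sigma=\sigma(t,t)$ tend to $0$ as $t\uparrow t_0$. For $0<t<t_0$, the estimate (\ref{key}) on the diagonal gives
$$
\Delta_t'=P-\xi(1)+\mu_tA\geq-\big(\xi(1)-\xi(\Cs(\sigma))\big)-\Delta_t\,\big(I(\sigma)+\As(\sigma)\big).
$$
We bound these terms for small $\sigma$. Since $\Pi(0)>0$, the quantity $\Delta_t=\int_0^\sigma\Pi$ lies between $\sigma/M$ and $M\sigma$. By (\ref{bounded}) we have
$$
\xi(1)-\xi(\Cs(\sigma))=\int_0^\sigma(\xi\nu U)(\Cs(v))\,dv\leq M\sigma.
$$
The function $U(\Cs)$ has derivative $K(\Cs)>0$, so $U(\Cs(v))\geq\min(v,1)/M$. Using (\ref{bounded}) again, we get $I(\sigma)\leq M(1+|\log\sigma|)$. For $t$ close to $t_0$ this yields
$$
(\log\Delta_t)'\geq-M\,(1+|\log\Delta_t|).
$$
By Gronwall's lemma, $\log\Delta_t$ cannot tend to $-\infty$ in finite time. This contradiction shows that $t_0=\infty$.

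Every time is therefore admissible, and $\mu_t<\ms$. By (\ref{liminf}) we have $\liminf\mu_t\geq T+\Aa(1)=\ms$. The second part of proposition~\ref{prop-cv} now applies.
\end{proof}

When $\xi'(1)<\infty$, the Lyapunov exponent of the spherical model is the growth rate of $R(t,0)\,Y(t,t)^{1/2}$. By proposition~\ref{prop-lyap} it equals $\sqrt\Lambda-\ms$, and it has the sign of $K(1)-T^2$.

\subsection{Some illustrations}

For the $p$-spin model with $p\geq3$, the function $\nu=p-1$ is constant, so $(H_2)$ is trivial. We also have
$$
K=\frac{p-2}{2}\,\gamma=\frac{p-2}{2}\,(\ms+U)(\ms-U)\geq(p-2)\,U\,(\ms-U).
$$
Thus theorem~\ref{theo-sph} applies at every temperature, and the model is chaotic if and only if $T^2<1-2/p$.

For an odd nonlinear activation $\phi$ with $\EE(\phi(Z)^2)<\infty$, let $\phi_k:=\EE(\phi(Z)\,{\rm He}_k(Z))$, where ${\rm He}_k$ is the monic Hermite polynomial of degree $k$. For a standard Gaussian pair $(Z,Z')$ with correlation $c$, Mehler's formula reads
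\begin{equation}\label{mehler}
\xi(c):=\EE(\phi(Z)\phi(Z'))=\sum_{k\ {\rm odd}}\frac{\phi_k^2}{k!}\,c^k\quad\Longrightarrow\quad\Xi(1)=\Var\Phi(Z).
\end{equation}

\begin{prop}\label{prop-hermite}
The mixture (\ref{mehler}) satisfies $(H_1)$ and $(H_2)$ with $\rs=1$ and $T_\star=0$ as soon as
\begin{equation}\label{hermite}
|\phi_3|\leq|\phi_1|\quad\mbox{and}\quad|\phi_{k+2}|\leq\Big(k-\frac13\Big)|\phi_k|\quad\mbox{for any odd }k\geq3.
\end{equation}
These inequalities hold for the two families of activations in theorem~\ref{theo-hom}.
\end{prop}

The proof is given in the appendix.

\subsection{Proof of theorem~\ref{theo-hom}}\label{sec-hom}

Let $\xi$ be given by (\ref{mehler}) and set $r_t:=\sqrt{q_t}$. This function is of class $C^1$, and it satisfies
$$
r_t\geq e^{-t}r_0>0\quad\mbox{and}\quad r_t'\leq-r_t+g\sqrt{\xi(1)}\,r_t^a.
$$
In particular $r_t$ is bounded, and the time change $\theta(t):=g\int_0^tr_u^{a-1}du$ tends to infinity. The process defined by $X_{\theta(t)}:=x_t/r_t$ solves the spherical model (\ref{sph}) with $T=0$ and with the multiplier
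$$
\mu_{\theta(t)}=\frac{r_t^{1-a}}{g}\Big(1+\frac{r_t'}{r_t}\Big)\quad\Longleftrightarrow\quad
\left(r_t^{1-a}\right)'=(1-a)\left(g\,\mu_{\theta(t)}-r_t^{1-a}\right).
$$
By proposition~\ref{prop-hermite} and theorem~\ref{theo-sph}, the multiplier converges to $\ms=\sqrt{2\Var\Phi(Z)}$. It follows that
$$
r_t^{1-a}\to g\ms,\qquad q_t\to q=(g\ms)^{2/(1-a)}\quad\mbox{and}\quad\theta'(t)\to1/\ms.
$$
We have $Q(t,s)=r_tr_s\,C(\theta(t),\theta(s))$, and the ratio $(\theta(t+\tau)-\theta(t))/\tau$ converges to $1/\ms$ uniformly in $\tau>0$. Since $\Cs$ is continuous and vanishes at infinity, (\ref{unif}) implies (\ref{relax}) with $Q_\star(\tau)=q\,\Cs(\tau/\ms)$. By (\ref{stat}) and the identity $q/\ms^2=g^2q^a$, this is the solution of (\ref{profile}).

In the cases listed in the last assertion of the theorem we have $\xi'(1)=\EE(\phi'(Z)^2)<\infty$. The kernel $g^2\,\EE(\phi'(x_t)\phi'(x_s))$, with the substitution (\ref{homog}), equals $\theta'(t)\,\theta'(s)\,\xi'(C(\theta(t),\theta(s)))$. By proposition~\ref{prop-lyap} we conclude that
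\begin{equation}\label{lambda}
\chi(t,s)=e^{-t-s}\,Y(\theta(t),\theta(s))\quad\mbox{and}\quad\lambda=\frac{\sqrt\Lambda}{\ms}-1.
\end{equation}
This exponent is positive because $\xi(1)-\ms^2=K(1)>0$.\qed

\section{Networks with additive noise}\label{sec-erf}

\subsection{A change of scale and time}

We work under the assumptions of theorem~\ref{theo-erf}. Since $\phi(x)=\sqrt{\pi/2}\ \EE(\mbox{sign}(x+Z))$, the arcsine formula for Gaussian signs gives
$$
\EE(\phi(x_t)\phi(x_s))=\arcsin\frac{Q(t,s)}{\sqrt{(1+q_t)(1+q_s)}}.
$$
The variance $q_t$ is positive, bounded and of class $C^1$. We set
$$
\theta(t):=\int_0^t\frac{g\,du}{\sqrt{1+q_u}},\qquad\varepsilon_{\theta(t)}:=\frac{1}{\sqrt{1+q_t}}\quad\mbox{and}\quad X_{\theta(t)}:=\frac{x_t}{\sqrt{1+q_t}}.
$$
In the new time variable, again denoted by $t$, the process $X$ solves (\ref{flow}) with
\begin{equation}\label{eps}
\xi=\arcsin,\qquad\rho_t=1-\varepsilon_t^2,\qquad T_t=\frac{D\,\varepsilon_t}{g}\quad\mbox{and}\quad\varepsilon_t'=\frac1g-\mu_t\,\varepsilon_t.
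\end{equation}
The last equation defines $\mu_t$. Comparing it with the equation for $\rho_t$ in (\ref{CA}), we find that
\begin{equation}\label{mu-erf}
\mu_t=A(t,t)+\frac{1+D}{g}\,\sqrt{1-\rho_t}.
\end{equation}

We choose the stationary parameters
$$
\varepsilon_\star:=\frac{1}{\sqrt{1+q}},\qquad\rs:=1-\varepsilon_\star^2\quad\mbox{and}\quad T_\star:=\frac{D\,\varepsilon_\star}{g}.
$$
Since $\Var\Phi(\sqrt qZ)=(1+q)\,\Xi(\rs)$, the relation (\ref{energy}) says that $\ms=1/(g\varepsilon_\star)$. The first two conditions in (\ref{region}) become $\rs\leq2/3$ and $\ms^2\leq11/10$. The following lemma is proved in the appendix.

\begin{lem}\label{lem-erf}
Conditions $(H_1)$ and $(H_2)$ are satisfied. In addition, for any $c\in[0,\rs]$ we have
\begin{equation}\label{two}
m(c):=\Aa(c)+\frac{1+D}{g}\sqrt{1-c}\leq\ms=m(\rs)\quad\mbox{and}\quad c\,U(c)\leq\frac Dg\,\sqrt{1-c}.
\end{equation}
\end{lem}

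\subsection{Proof of theorem~\ref{theo-erf}}

We first show that every time is admissible. Since $0<\rho_0\leq\rs$, we have $h(0,0)=\rho_0>0$ and $\mu_0=m(\rho_0)-\Aa(\rho_0)<\ms$. Let $t_0>0$ be the first time at which $\mu_t=\ms$ or $\min_{s\leq t}h(t,s)=0$, and suppose that $t_0<\infty$. On $[0,t_0]$, equation (\ref{eps}) gives
$$
(\varepsilon_t-\varepsilon_\star)'\geq-\ms\,(\varepsilon_t-\varepsilon_\star),
$$
so that $\rho_t\leq\rs$. By (\ref{mu-erf}), all the times in $[0,t_0[$ are admissible.

Let $H_t:=h(t,t)=\rho_t-y$, where $y$, $\sigma$, $A$ and $P$ are now taken on the diagonal. Set $\omega:=\Gamma'(A)=yU(y)/\Pi(\sigma)$. For $0<t<t_0$, formulae (\ref{CA}) and (\ref{key}) yield
\begin{align*}
H_t'&=2\,(A+T_t-\mu_t\rho_t)-\omega\,\big(\xi(\rho_t)-\mu_tA-P\big)\\
&\geq2\,\big(T_t-yU(y)\big)-2\ms H_t-\omega\,\big(\xi(\rho_t)-\xi(y)\big)+\Delta_t\,\big(2\rho_t-\omega\,(A+I(\sigma))\big).
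\end{align*}
By (\ref{mono}) we have $\omega A\leq\omega I(\sigma)\leq y\leq\rho_t$, so the last term is nonnegative. By (\ref{two}) we have $T_t\geq\rho_tU(\rho_t)$. The functions $\xi$ and $c\mapsto c\,U(c)$ are Lipschitz on $[0,\rs]$, because $\rs<1$ and $T_\star>0$. By (\ref{Pi}) we also have $\omega\leq1/(\ms-U(0))<\infty$. Hence $H_t'\geq-MH_t$, and $H_{t_0}>0$.

By (\ref{transport}) it follows that $h(t_0,s)>0$ for all $s\leq t_0$. Moreover, $H_{t_0}>0$ means that $A(t_0,t_0)<\Aa(\rho_{t_0})$. By (\ref{mu-erf}) and (\ref{two}) this gives $\mu_{t_0}<m(\rho_{t_0})\leq\ms$. This contradicts the definition of $t_0$, so every time is admissible.

Next we identify the limiting variance. Since $\varepsilon$ is bounded and of class $C^1$, there are times $t_k\to\infty$ such that $\varepsilon'_{t_k}\to0$ and $\varepsilon_{t_k}\to\limsup\varepsilon_t=(1-\underline\rho)^{1/2}$. By (\ref{eps}), (\ref{mu-erf}) and (\ref{liminf}) we have
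$$
\frac{1}{g\,(1-\underline\rho)^{1/2}}=\lim_{k\to\infty}\mu_{t_k}\geq m(\underline\rho).
$$
On the other hand, by (\ref{two}), for any $c\in[0,\rs[$ we have
$$
m(c)-\frac{1}{g\sqrt{1-c}}=c\,\Big(\ms-\frac{1}{g\sqrt{1-c}}\Big)+\Big(\frac Dg\sqrt{1-c}-c\,U(c)\Big)>0.
$$
Therefore $\underline\rho=\rs$. Using (\ref{liminf}) once more, we get $\liminf\mu_t\geq m(\rs)=\ms$. Thus $\rho_t\to\rs$, $\mu_t\to\ms$, and (\ref{unif}) holds.

In the original time variable we have $q_t\to q$ and $\theta'(t)\to1/\ms$. Arguing as in section~\ref{sec-hom}, we obtain (\ref{relax}) with $Q_\star(\tau)=(1+q)\,\Cs(\tau/\ms)$, which is the solution of (\ref{profile}). Differentiating the arcsine formula with respect to $Q(t,s)$ shows that (\ref{lambda}) holds as well. By proposition~\ref{prop-lyap}, the sign of $\lambda$ is that of
$$
g^2\left(\xi(\rs)-\ms^2\rs\right)=g^2\arcsin\frac{q}{1+q}-q.
$$

It remains to check the last assertion. On the curve (\ref{curve}) we have $\ms^2=\xi(\rs)/\rs$ and $T_\star^2=\rs^2K(\rs)>0$. For $q<2$ this gives $D>0$ and $\ms^2<\frac32\arcsin\frac23<\frac{11}{10}$, so the three inequalities (\ref{region}) are strict. On this curve, (\ref{energy}) also gives $\partial_q(D^2)=2g^2(\rs\,\xi(\rs)-\Xi(\rs))>0$. Hence $(g,q)\mapsto(g,D)$ is a local diffeomorphism there, and the proof is complete.\qed

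\section*{Appendix}

\subsection*{Proof of proposition~\ref{prop-lyap}}

Fix a small $\delta>0$. By (\ref{unif}) there is some $s_0$ such that $|\xi'(C(t,s))-V(t-s)|\leq\delta$ for all $t,s\geq s_0$. On this quadrant consider the positive Volterra operator
$$
\mathcal V(S)(t,s):=\int_{s_0}^t\!\int_{s_0}^s\xi'(C(u,v))\,S(u,v)\,dv\,du.
$$
Iterating the equation for $Y$ gives $Y(t,s)\leq\exp(2\sqrt{\xi'(\rs)\,ts})$. For any $\kappa>0$ we therefore have
$$
1\leq Y-\mathcal V(Y)=Y(t,s_0)+Y(s_0,s)-Y(s_0,s_0)\leq M\,(e^{\kappa t}+e^{\kappa s}).
$$

For the upper bound take $\kappa^2=\Lambda+2\delta$ and $S(t,s):=e^{\kappa(t+s)}(\psi(t-s)+b)$. We have
$$
\partial_t\partial_sS-(V+\delta)\,S=e^{\kappa(t+s)}\left(\delta\,\psi+(\Lambda+\delta-V)\,b\right).
$$
Since $V\leq\Lambda$ outside a compact set, the r.h.s. is nonnegative when $b>0$ is small. Integrating over $]-\infty,t]\times]-\infty,s]$ we obtain $S-\mathcal V(S)\geq(e^{\kappa t}+e^{\kappa s})/M$. By the positivity of $\mathcal V$, this implies $Y\leq MS$.

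For the lower bound let $\psi_L\geq0$ be the principal Dirichlet eigenfunction of $d^2/d\tau^2+V$ on $[-L,L]$, extended by $0$. Its eigenvalue $\Lambda_L$ tends to $\Lambda$ as $L\to\infty$, and $\psi_L''+V\psi_L\geq\Lambda_L\psi_L$ in the sense of measures. Take $L$ large, $\kappa^2=\Lambda_L-\delta>0$ and $S(t,s):=e^{\kappa(t+s)}\psi_L(t-s)$. Then $\partial_t\partial_sS\leq(V-\delta)S$. Since $S$ is integrable on $\{\min(t,s)\leq s_0\}$, integration gives $S-\mathcal V(S)\leq M$, and hence $S\leq MY$. Letting $\delta\to0$ and $L\to\infty$ proves the first assertion.

Finally, $w:=-\Cs'$ is positive on $]0,\infty[$ and satisfies $w''+Vw=\ms^2w$. Since $\psi'(0)=0$, integration by parts gives
$$
(\Lambda-\ms^2)\int_0^\infty\psi\,w\,d\tau=\psi(0)\,w'(0)=\psi(0)\left(\xi(\rs)-\ms^2\rs\right).
$$
This proves the second assertion.\qed

\subsection*{Proof of proposition~\ref{prop-hermite}}

Write $z=c^2$, $n_j:=\xi_{2j+1}$ and $t_j:=n_j/(j+1)$. Condition (\ref{hermite}) reads
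$$
6\,n_1\leq n_0\quad\mbox{and}\quad n_{j+1}\leq\frac{(j+1/3)^2}{(j+1)(j+3/2)}\,n_j\quad\mbox{for any }j\geq1.
$$
For every $j\geq0$ it implies that
$$
4(j+1)^2n_{j+1}-4j^2n_j\leq\frac23\,(2j+1)\,n_j.
$$
For $j=0$ this is the first inequality. For $j\geq1$ it follows from the identity
$$
\Big(j+\frac32\Big)\Big(j^2+\frac j3+\frac16\Big)-(j+1)\Big(j+\frac13\Big)^2=\frac{6j^2-4j+5}{36}>0.
$$
Multiplying by $z^{j+1}$ and summing, we find that $(1-z)\sum_j4j^2n_jz^j\leq\frac23\,z\,\xi'(c)$. The variance $c\,\nu'(c)$ of $k$ is at most the mean of $(k-1)^2$. Therefore
\begin{equation}\label{a1}\tag{A.1}
\frac{c\,\nu'(c)}{\nu(c)}\leq\frac{1}{\xi'(c)}\sum_{j\geq1}4j^2n_jz^j\leq\frac23\,\frac{z}{1-z}.
\end{equation}
This proves $(H_2)$.

Next let $w_j:=(6j+9)/10$. For $j\geq1$ we have $w_j\leq3j/2$ and
$$
(6j-1)(j+2)\Big(j+\frac32\Big)-(6j+15)\Big(j+\frac13\Big)^2=\frac{6j^2+23j-28}{6}>0.
$$
This shows that $t_j\leq w_jt_j-w_{j+1}t_{j+1}$, and hence that $\sum_{j\geq i}t_j\leq\frac32\,i\,t_i$ for any $i\geq1$. Since $\gamma=\sum_jt_jz^j$ and $K=\sum_jj\,t_jz^j$, we obtain
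\begin{equation}\label{a2}\tag{A.2}
U^2=\sum_{j\geq1}t_j\,(1-z^j)=(1-z)\sum_{i\geq1}z^{i-1}\sum_{j\geq i}t_j\leq\frac32\,\frac{1-z}{z}\,K.
\end{equation}
Combining (\ref{a1}) and (\ref{a2}) gives $c\,\nu'/\nu\leq K/U^2=-c\,U'/U$. Thus $\nu U$ is nonincreasing, and $(H_1)$ follows.

For the power law we have $x\phi'(x)=a\,\phi(x)$. Gaussian integration by parts and the relation $x\,{\rm He}_k={\rm He}_{k+1}+k\,{\rm He}_{k-1}$ give $\phi_{k+2}=-(k-a)\,\phi_k$. This yields (\ref{hermite}) when $1/3\leq a<1$.

For $\phi(x)=\tanh(\beta x)$ we set $b:=\pi/(2\beta)$. The Fourier transform of $\phi'$ is a positive multiple of $\omega/\sinh(b\omega)$. Up to a factor independent of $j$, the coefficient $|\phi_{2j+1}|=|\EE(\phi^{(2j+1)}(Z))|$ therefore equals
$$
m_j:=\int_0^\infty\frac{\omega^{2j+1}}{\sinh(b\omega)}\,e^{-\omega^2/2}\,d\omega.
$$
An integration by parts gives $m_{j+1}/m_j=2j+1-e_j(b)$. Here $e_j(b)$ is the mean of $\mathcal L(y):=y\coth y-1$ under the density on $]0,\infty[$ proportional to $y^{2j+1}e^{-y^2/(2b^2)}/\sinh y$.

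The function $\mathcal L$ is nonnegative and increasing, and these densities have increasing likelihood ratios in $j$ and in $b$. Hence $e_j(b)$ is nonnegative, and nondecreasing in both parameters. Since $\beta\leq2$ gives $b^2>3/5$, it is enough to check that $e_\ast:=e_1(\sqrt{3/5})\geq1/3$. We have
$$
\mathcal L(y)=\sum_{l\geq1}\frac{2y^2}{y^2+\pi^2l^2}\geq\frac{y^2}{3}-\frac{y^4}{45}.
$$
For $b^2=3/5$ we have $m_2/m_1=3-e_\ast$ and $m_3/m_2\leq5$. This gives
$$
e_\ast\geq\Big(\frac15-\frac1{25}\Big)(3-e_\ast)\quad\Longrightarrow\quad e_\ast\geq\frac{12}{29}>\frac13.
$$
The proposition is proved.\qed

\subsection*{Proof of lemma~\ref{lem-erf}}

Since $\nu\geq1$, we have $c\,\nu'/\nu=1-\nu+c\,\xi''/\xi'\leq c^2/(1-c^2)$. This proves $(H_2)$.

We keep the notation $z=c^2\leq4/9$ and $n_j=\xi_{2j+1}$, where now $(2j+1)\,n_j=4^{-j}\binom{2j}{j}$. From $\gamma\geq1+z/12$ and $\ms^2\leq11/10$ we get
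\begin{equation}\label{a3}\tag{A.3}
\frac{U(c)^2}{\ms^2}\leq\frac1{11}\Big(1-\frac{5z}{6}\Big).
\end{equation}
Let $G:=\xi'(c)-\xi(c)/c$. Since $\gamma\leq\xi(c)/c$, we have $(\nu-1)(\ms-U)\leq G/(\ms+U)$. Condition $(H_1)$ thus follows from $U\,(G-K)\leq\ms K$. The coefficients $j(2j+1)n_j/(j+1)$ of $G-K$ are nonincreasing in $j\geq1$, and the first one is $1/4$. Hence
$$
G-K\leq\frac{z}{4(1-z)}\quad\mbox{and}\quad K\geq\frac{z}{12}\Big(1+\frac{3z}{5}+\frac{2z^2}{5}\Big).
$$
For $z\leq4/9$ we have $(1-z)(1+3z/5+2z^2/5)\geq1-4z/7$, so that $(G-K)/K\leq3/(1-4z/7)$. By (\ref{a3}), it remains to observe that
$$
11\Big(1-\frac{4z}{7}\Big)^2-9\Big(1-\frac{5z}{6}\Big)=2-\frac{71}{14}\,z+\frac{176}{49}\,z^2>0,
$$
because the discriminant is negative. This proves $(H_1)$.

We turn to (\ref{two}). The identity $m(\rs)=\ms$ follows from $\Aa(\rs)=\ms\rs-T_\star$ and $\varepsilon_\star/g=\ms(1-\rs)$. Let $U_\star:=U(\rs)$. For $c\leq\rs$ we have $\Aa(c)\leq c\,(\ms-U_\star)$. Bounding $\sqrt{1-c}$ by its tangent at $\rs$, we obtain
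$$
m(c)-\ms\leq\frac{\rs-c}{2(1-\rs)}\,\big((2-\rs)\,U_\star-(1-\rs)\,\ms\big).
$$
By (\ref{a3}), the r.h.s. is nonpositive as soon as
$$
\Big(\frac{2-\rs}{1-\rs}\Big)^2\Big(1-\frac{5\rs^2}{6}\Big)\leq11.
$$
The first factor increases with $\rs$ and the second decreases. On the intervals $[0,\frac12]$, $[\frac12,\frac58]$ and $[\frac58,\frac23]$ their product is at most $9$, $\frac{121}{9}\cdot\frac{19}{24}$ and $16\cdot\frac{259}{384}$, respectively. These three numbers are smaller than $11$.

The second inequality in (\ref{two}) is an equality at $c=\rs$. It therefore suffices to show that $c^2U(c)^2/(1-c)$ is nondecreasing on $[0,\rs]$. Its derivative has the sign of
$$
U(c)^2-\frac{2(1-c)}{2-c}\,K(c).
$$
This expression is decreasing in $c$. Indeed $U$ decreases, and for $c\leq2/3$ we have
$$
\frac{K'(c)}{K(c)}\geq\frac2c\geq3>\frac{1}{(1-c)(2-c)}.
$$
At $c=\rs$ the expression is a positive multiple of $D^2+2\,(q-g^2\xi(\rs))$, which is nonnegative by the third condition in (\ref{region}).\qed

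\end{document}
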